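# Exact simulation of the first passage of any subordinator with a monotone Lévy density in universally bounded expected time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a single algorithm that samples exactly the first-passage time, undershoot and overshoot of any subordinator with a non-increasing Lévy density, across any non-increasing barrier. The mean and variance of its running time are bounded by an absolute constant, which depends neither on the process nor on the barrier. The algorithm uses the Lévy density, three integrals of it and some scalar inversions. It needs no scaling property and no formula for the transition density. We show that no such bound holds for general smooth Lévy densities accessed pointwise. As an application, we sample the stationary workload and the deficit at ruin for every spectrally positive Lévy process with negative mean, at a cost that is uniform in the Lévy measure, the initial capital and the traffic intensity.

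## 1 Introduction

The passage of a subordinator across a barrier determines the deficit of a ruined insurer and the clock of a subdiffusion. Through that clock it also represents the solutions of evolution equations with a non-local time derivative [5, 15]. Monte Carlo methods for these problems need many independent copies of the passage event. They therefore call for an exact sampler whose expected cost is known in advance.

González Cázares, Lin and Mijatović [13] built such a sampler for tempered stable subordinators. Their bound on its cost diverges at the boundary of the parameter set. They ask whether an exact algorithm can have uniformly bounded expected cost [13, §2.5], and they name general non-local operators as their longer-term goal. This paper shows that a uniform bound needs no stable structure at all. Monotonicity of the Lévy density is enough, and one constant serves for all such processes and all barriers.

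### 1.1 The complexity of the main algorithm

Let $\nu:(0,\infty)\to[0,\infty)$ be non-increasing and right-continuous, with total mass $\lambda:=\int_0^\infty\nu(x)dx\in(0,\infty]$ and $\int_0^\infty\min\{1,x\}\nu(x)dx<\infty$. Let $S$ be the driftless subordinator with Lévy density $\nu$. This class contains all self-decomposable subordinators and all those with a completely monotone Lévy density, up to their drift. Examples are the stable, tempered stable, truncated stable, gamma and distributed-order subordinators.

A *barrier* is a non-increasing right-continuous function $b:[0,\infty)\to[-\infty,\infty]$ with $b(0)>0$ and $b\not\equiv\infty$. We wish to sample
$$\chi_b:=(\tau_b,S_{\tau_b-},S_{\tau_b}),\qquad \tau_b:=\inf\{t\ge0:S_t\ge b(t)\}.$$
A strict inequality gives a.s. the same time, unless $\lambda<\infty$ and $b$ vanishes on an interval. A drift can be subtracted from $b$, and a time horizon is imposed by letting $b$ drop to $-\infty$. In particular, sampling $S_t$ is a special case.

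To define the cost, put
$$M_0(x):=\int_x^\infty\nu(u)du,\qquad M_1(x):=\int_0^xu\nu(u)du,\qquad M_2(x):=\int_0^xu^2\nu(u)du,$$
$$\Lambda(h):=\int_0^\infty\min\{\nu(x),h\}dx,\qquad \Lambda_1(h):=\int_0^\infty x(\nu(x)-h)^+dx,$$
$$Q(r):=\int_0^\infty\min\{1,x/r\}\nu(x)dx,\qquad R(t):=\inf\{r>0:30\,t\,Q(r)\le1\}.$$
The functions $\Lambda,\Lambda_1,Q$ are explicit in $M_0$, $M_1$ and the inverse of $\nu$. Each of the following counts as one operation.

- **(E1)** Real arithmetic, comparison, integer part, $\exp$, $\log$, $\sin$, $\cos$, and a draw from $\mathrm U(0,1)$.
- **(E2)** Evaluation of $\nu,M_0,M_1,M_2$ and of the generalised inverses of $\nu,\Lambda,\Lambda_1,Q$.
- **(E3)** Evaluation of $b$, and of $\inf\{t\ge t_1:b(t)\le z+mt+\epsilon R(t-t_1)\}$ for given $t_1,m\ge0$, $z\in\mathbb R$ and $\epsilon\in\{0,1\}$.

Integrals and inversions are also treated as elementary in the definition of exactness in [13, App. D]. Here only the fixed list above is allowed. For a stable subordinator, every function in (E2) is a power function.

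Our main result, Theorem 2.1, is that the number $\mathcal T$ of operations used by UFP-Alg to sample $\chi_b$ satisfies
$$\sup_{\nu,\,b}\ \mathbb E[\mathcal T^2]<\infty .$$

The proof rests on two observations. First, when $\nu$ is monotone, each jump is uniform on an interval of random length. The eight jumps with the longest intervals smooth the sum of all the others. After standardisation, the resulting density lies below one envelope for every $\nu$. It can also be approximated fast enough to decide an accept-reject step exactly.

Second, the same eight jumps shift the barrier by an independent amount with a smooth law. Passage across a randomly shifted barrier is governed by the size-biased law of the small jumps, which is a finite measure. This removes the singular weight $M_0(b(t)-u)$ that makes the undershoot hard to sample, and it handles creeping at the same time.

The result has three limitations. We count (E2) and (E3) as single operations, whereas [13] also accounts for the precision of its inversions. We bound two moments of the cost, whereas [13] obtains exponential moments for fixed parameters. Finally, our constants are large and unoptimised, and we make no claim about numerical speed.

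### 1.2 Comparison with the literature

Chi [7] gave the first general framework for sampling $\chi_b$. His algorithm has infinite expected running time already for stable subordinators [13, §2.7]. For stability index $\alpha$, tempering parameter $q$ and $N$ bits of precision, the bound in [13] is of order
$$(1+qb(0)/\alpha)\big((1-\alpha)^{-3}+|\log\alpha|+\log N\big)/\alpha.$$
The sequel [14] treats Lévy measures that are a truncated tempered stable measure plus a finite measure, again with a bound that diverges in the parameters. It is used in [2] to simulate subdiffusions. For the stable case, Chi [8] reduced the cost to $O(1+|\log(1-\alpha)|)$ without numerical integration. All these bounds require the small jumps to be asymptotically stable. Theorem 2.1 removes this requirement together with the dependence on the parameters, and Corollary 2.2 covers the class of [14]. Exact samplers for the marginals of particular families are given in [6, 9].

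Several of our tools are classical.

- The construction in Subsection 2.1 is a series representation in the sense of Bondesson [3] and Rosiński [17]. It is applied to Khinchine's description of a monotone density as a mixture of uniforms.
- Regularising a law with finitely many of its jumps is a standard device.
- Deciding acceptance from convergent bounds is Devroye's series method [10], which he applied to characteristic functions in [11].
- Restarting after the passage of a capped barrier appears in [7, 13].
- Lemma 4.4 is a smoothed form of the first-passage formula of [7]; see also [4].

The new ingredients are the estimates that are uniform in $\nu$, and the reduction of the whole passage event to them.

### 1.3 Organisation of the paper

Section 2 states the algorithms and their complexities. Section 3 gives applications to ruin, queues and time-fractional equations. The proofs of the results of Section 2 are in Section 4.

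## 2 Sampling the first passage of a subordinator

We call the cost of a procedure *universally bounded* if its second moment is at most an absolute constant for all admissible inputs. The main algorithm UFP-Alg calls Step-Alg, which in turn calls Inc-Alg and Coin-Alg. Throughout, $U,U',U''$ are fresh uniform variables on $(0,1)$.

### 2.1 Ranks and frames

For $\gamma\in(0,\lambda)$, let $h_\gamma$ solve $\Lambda(h_\gamma)=\gamma$ and put $y_\gamma:=\mathrm{Leb}\{x:\nu(x)>h_\gamma\}>0$. For $\gamma\ge\lambda$ put $y_\gamma:=0$. The map $\gamma\mapsto y_\gamma$ is non-increasing.

Take a Poisson process of points $(t,\gamma,U)$ on $(0,\infty)^2\times(0,1)$ with Lebesgue intensity. Each point produces a jump of size $Uy_\gamma$ at time $t$, and we call $\gamma$ its *rank*. Let $S^\gamma$ be the sum of the jumps of rank greater than $\gamma$. Since $\Lambda'(h)=\mathrm{Leb}\{\nu>h\}$, the Lévy density of $S^\gamma$ is, for $\gamma<\lambda$ and a.e. $x$,
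$$\nu_\gamma(x):=\int_\gamma^\lambda \frac{1\{x<y_{\gamma'}\}}{y_{\gamma'}}\,d\gamma'=(\nu(x)-h_\gamma)^+ ,\qquad h_0:=0.$$
We may therefore take $S=S^0$. For $\gamma>0$, the mean and variance of $S_1^\gamma$ are
$$m_\gamma=\frac12\int_\gamma^\infty y_{\gamma'}\,d\gamma',\qquad v_\gamma=\frac13\int_\gamma^\infty y_{\gamma'}^2\,d\gamma'.$$
Both are explicit in $h_\gamma$, $y_\gamma$, $M_1$ and $M_2$.

When $m_\gamma>0$, let $B_\gamma$ be the law of a pair $(\delta,w)$ with density $\nu_\gamma(\delta)1\{0<w<\delta\}/m_\gamma$. To sample it, solve $m_{\gamma'}=Um_\gamma$ by inverting $\Lambda_1$, and set $\delta=y_{\gamma'}\sqrt{U'}$ and $w=\delta U''$.

Fix $\gamma\ge0$ and $t>0$. Among the points with time in $[0,t]$ and rank above $\gamma$, let $\gamma_1<\dots<\gamma_8=:\eta$ be the lowest ranks and $U_1,\dots,U_8$ their marks. The gaps between $\gamma,\gamma_1,\dots,\gamma_8$ are independent exponentials of rate $t$. The *$(\gamma,t)$-frame* records part of this information.

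- If $y_\eta=0$, the frame is *degenerate*. It records $\eta$ and $a:=\sum_iU_iy_{\gamma_i}$, and we put $D:=0$.
- If $y_\eta>0$, the frame is *regular*. Put $n_i:=\lfloor y_{\gamma_i}/y_\eta\rfloor$, $\ell_i:=y_{\gamma_i}/n_i\in[y_\eta,2y_\eta)$ and $J_i:=\lfloor n_iU_i\rfloor$. The frame records $\eta$, the $\ell_i$ and $a:=\sum_i\ell_i(J_i+\frac12)$. We put $D:=\sum_i\ell_i(n_iU_i-J_i-\frac12)$.

A frame can be drawn in a bounded number of operations. In both cases
$$S^\gamma_t=a+D+S^\eta_t,\qquad 0\le a\le 8y_{\gamma_1}.\tag{2.1}$$
Given a regular frame, $D$ is a sum of independent uniforms on the intervals $(-\ell_i/2,\ell_i/2)$, and $S^\eta$ is an independent subordinator with Lévy density $\nu_\eta$. Both are independent of the points with time after $t$ and rank at most $\eta$.

Given a regular frame, for every $t>0$ we write the continuous density of $D+S_t^\eta$ as
$$q_t(z)=\frac1{s_t}f_t\Big(\frac{z-tm_\eta}{s_t}\Big),\qquad s_t:=\sqrt{y_\eta^2+tv_\eta}.\tag{2.2}$$
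Lemma 4.2 shows that every $f_t$ lies below
$$g(x):=30(1+|x|)^{-2}.$$
The density $g/60$ is that of $\pm(1/U-1)$ with a fair random sign.

### 2.2 The main algorithm

**Algorithm 1 (UFP-Alg).** Universal First-Passage Algorithm: samples $\chi_b$.

1. Set $(t,x)\leftarrow(0,0)$.
2. Draw $(\sigma,u,u')$ by Step-Alg with the barrier $b(t+\cdot)-x$.
3. If $x+u'\ge b(t+\sigma)$, return $(t+\sigma,x+u,x+u')$.
4. Set $(t,x)\leftarrow(t+\sigma,x+u')$ and go to line 2.

**Theorem 2.1.** *There is an absolute constant $C$ with the following property. For every non-increasing Lévy density $\nu$ and every barrier $b$, UFP-Alg samples from the law of $(\tau_b,S_{\tau_b-},S_{\tau_b})$, and its number of operations satisfies $\mathbb E[\mathcal T^2]\le C$.*

**Corollary 2.2.** *Consider a subordinator with any drift and with Lévy measure $\nu(x)dx+\Pi'(dx)$, where $\nu$ is as above and $\Pi'$ has finite mass $\lambda'$. Count a draw from $\Pi'/\lambda'$ as one operation. Then its first-passage triplet across any barrier can be sampled exactly at expected cost at most $C'(1+\lambda'\mathbb E[\tau_b])$, where $C'$ is absolute.*

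### 2.3 Sampling one step

The function $Q$ is continuous and strictly decreasing from $\lambda$ to $0$. Hence $R$ is continuous and non-decreasing from $0$ to $\infty$. Define
$$T:=\inf\{t\ge0:b(t)\le R(t)\}\in(0,\infty),\qquad r:=R(T).$$
Then $b(T)\le r\le b(t)$ for $t<T$. If $r=0$, then $\lambda T\le1/30$ and $\tau_b\le T$. If $r>0$, then $TQ(r)=1/30$, and we use the barrier
$$c(t):=\begin{cases}r,&t<T,\\ b(t),&T\le t<100T,\\ -\infty,&t\ge100T.\end{cases}$$

Let $E$ be the time of the first point of rank at most $1/T$. It is exponential with mean $T$. When $r>0$, a step ends at
$$\sigma:=\min\{\tau_c,E\}\ \text{ if }E<T,\qquad \sigma:=\tau_c\ \text{ otherwise}.$$
When $r=0$ we put $\sigma:=\tau_b$.

Write $S^*,\nu_*,y_*,m_*$ for the objects indexed by the rank $1/T$. Given a $(1/T,T)$-frame, let $N_t$ be the sum of the jumps of rank at most $\eta$ with time in $(T,t]$, for $t\le100T$. The process $N$ is generated jump by jump.

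**Algorithm 2 (Step-Alg).** Samples $(\sigma,S_{\sigma-},S_\sigma)$.

1. Compute $T$ and $r$. If $r=0$, generate the points of rank at most $1/T$ on $[0,T]$, which carry all the jumps, and return $\chi_b$.
2. Choose $i\in\{1,2,3,4\}$ with weights $(1,\,1,\,2400/e,\,2400/e)$ and run Trial $i$.
3. If the trial gives an output, return it. Otherwise go to line 2.

A trial *fails* if it gives no output. The call $\mathrm{Coin}(t,x,\theta)$, described in Subsection 2.4, returns $1$ with probability $f_t(x)/\theta$ for the current frame.

**Trial 1 (explicit cases).** Draw $E$.

- If $E<T$, draw $u$ from the law of $S_E^*$ by Inc-Alg. If $u<r$, output $(E,\,u,\,u+Uy_{U'/T})$.
- If $E>T$, draw a $(1/T,T)$-frame. If it is degenerate and $a<r$, draw $N$ and output the first-passage triplet across $c$ of the path $a+N_t$, $t\ge T$.

**Trial 2 (passage by a small jump before $T$).** Fail if $m_*=0$. Draw $t\sim\mathrm U(0,T)$, $(\delta,w)\sim B_{1/T}$ and a $(1/T,t)$-frame. Output $(t,\,r-w,\,r-w+\delta)$ if the frame is regular and
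$$\mathrm{Coin}\Big(t,\ \frac{r-w-a-tm_\eta}{s_t},\ \frac{e^{t/T}s_t}{Tm_*}\Big)=1.$$

**Trials 3 and 4 (passage from time $T$ on).** Draw a $(1/T,T)$-frame and fail if it is degenerate. Draw $N$ and $x\sim g/60$. Put
$$m:=m_\eta,\quad s:=s_{100T},\quad \beta(t):=c(t)-a-N_t,\quad t_0:=\inf\{t\ge T:\beta(t)\le mt\}.$$

- In Trial 3, set $t\leftarrow t_0+sx/m$. Fail unless $T<t<100T$ and $\beta(t)>-\infty$. Draw $(\delta,w)\sim B_\eta$ and set $z\leftarrow\beta(t)-w$.
- In Trial 4, set $z\leftarrow mt_0+sx$. Fail unless $z<r-a$. Set $t\leftarrow\inf\{t'\ge T:\beta(t')\le z\}$ and $\delta\leftarrow0$.

In both trials, output $(t,\ a+N_{t-}+z,\ a+N_t+z+\delta)$ if
$$\mathrm{Coin}\big(t,\ (z-mt)/s_t,\ 40g(x)s_t/s\big)=1.$$

Trial 3 accounts for passage by a jump of $S^\eta$. Trial 4 accounts for creeping, for the jumps of $N$ and of $c$, and hence for reaching the time $100T$.

**Proposition 2.3.** *Step-Alg samples from the law of $(\sigma,S_{\sigma-},S_\sigma)$ at universally bounded cost. Moreover, $\sigma\le\tau_b$ and $\mathbb P(\sigma=\tau_b)\ge1/5$.*

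### 2.4 Coins and increments

For $j\ge4$, Lemma 4.3 constructs a function $f_t^{(j)}$ within uniform distance $\varepsilon_j:=10^5\,2^{-3j}$ of $f_t$.

**Algorithm 3 (Coin-Alg).** Computes $\mathrm{Coin}(t,x,\theta)$ for a regular frame, $t>0$, $x\in\mathbb R$ and $\theta\ge g(x)$.

1. Draw $V\sim\mathrm U(0,\theta)$. If $V>8e^{-|x|/2}$, return $0$.
2. For $j=4,5,\dots$: if $|V-f_t^{(j)}(x)|>\varepsilon_j$, return $1\{V<f_t^{(j)}(x)\}$.

**Algorithm 4 (Inc-Alg).** Samples $S_t^\gamma$ for $\gamma\ge0$ and $t>0$.

1. Draw a $(\gamma,t)$-frame. If it is degenerate, return $a$.
2. Draw $x\sim g/60$ until $\mathrm{Coin}(t,x,g(x))=1$. Return $a+tm_\eta+s_tx$.

**Proposition 2.4.** *Coin-Alg returns $1$ with probability $f_t(x)/\theta$, and Inc-Alg samples from the law of $S^\gamma_t$. Both have universally bounded cost.*

### 2.5 Lévy measures without a monotone density

Call an operation *local* if it returns a point $x$ together with $\nu(x),M_0(x),M_1(x),M_2(x)$. The point is either chosen by the algorithm or found by inverting a function of these five numbers that is monotone in $x$ for all the densities considered. For continuous, strictly decreasing $\nu$, everything in (E2) is computed by local operations. With such information, monotonicity cannot be dropped from Theorem 2.1.

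**Proposition 2.5.** *For every $n$ there is a finite family of smooth positive Lévy densities with the following property. Suppose an algorithm accesses $\nu$ only through local operations and samples $S_1$ exactly for every member of the family. Then, for every member, it uses at least $n/3$ local operations on average.*

If the increments can be sampled, random levels still solve the constant-barrier problem for an arbitrary Lévy measure $\Pi$. Here $Q(r):=\int\min\{1,x/r\}\Pi(dx)$.

**Algorithm 5 (RL-Alg).** Random-Level Algorithm: samples $\chi_b$ for a constant $b\in(0,\infty)$.

1. Set $(t,x)\leftarrow(0,0)$.
2. Set $r\leftarrow b-x$. Draw an exponential time $\zeta$ of rate $Q(r)$, and draw $u$ from the law of $S_\zeta$.
3. With probability $1/2$, set $\delta\leftarrow0$ and $p\leftarrow(1-u/r)^+$. Otherwise draw $\delta$ from $\min\{1,\delta/r\}\Pi(d\delta)/Q(r)$ and set $p\leftarrow\min\{\delta,(r-u)^+\}/\min\{\delta,r\}$.
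4. With probability $p$, set $(t,x)\leftarrow(t+\zeta,x+u+\delta)$.
5. If $x\ge b$, return $(t,x-\delta,x)$. Otherwise go to line 2.

**Proposition 2.6.** *For every driftless subordinator with infinite Lévy measure, RL-Alg stops a.s. and samples $\chi_b$. The expected number of increments it draws is at most $140\big(1+\mathbb E\log_2[b/(b-S_{\tau_b-})]\big)$.*

## 3 Applications

### 3.1 Ruin and queues for spectrally positive Lévy processes

Let $X$ be a Lévy process with no negative jumps, Gaussian coefficient $\varsigma^2\ge0$, Lévy measure $\Pi\neq0$ and mean $\mathbb E X_1=-\kappa\le0$. No regularity of $\Pi$ is assumed, and $X$ may have infinite variation. For initial capital $x>0$, ruin occurs at $\varrho:=\inf\{t:X_t>x\}$. When $\kappa>0$, the variable $\sup_{t\ge0}X_t$ has the law of the stationary workload of the queue with net input $X$.

We use two standard facts.

- Suitably normalised, the ascending ladder height process of $X$ has killing rate $\kappa$, drift $\varsigma^2/2$ and Lévy density $\nu(u)=\Pi(u,\infty)$ [16, §6.5.2].
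- Given that the ladder height process passes $x$ by a jump of size $\delta$, and given its position before that jump, the jump of $X$ at $\varrho$ has law $\Pi(\cdot\cap(\delta,\infty))/\Pi(\delta,\infty)$. This is a consequence of the quintuple law [12].

The density $\nu$ is a tail function, so it is non-increasing for every $\Pi$.

**Corollary 3.1.** *With the operations (E1)–(E3) for $\nu=\Pi(\cdot,\infty)$, the following can be sampled exactly at a cost that is universally bounded in $\Pi,\varsigma,\kappa$ and $x$:*

*(a) the stationary workload, when $\kappa>0$;*

*(b) the indicator of ruin, jointly with $(\sup_{t<\varrho}X_t,\,X_{\varrho-},\,X_\varrho)$ on $\{\varrho<\infty\}$.*

*Proof.* Draw an exponential time $\zeta$ of rate $\kappa$, with $\zeta=\infty$ if $\kappa=0$. For (a), return $S_\zeta+\varsigma^2\zeta/2$ using Inc-Alg.

For (b), run UFP-Alg with $b(t)=x-\varsigma^2t/2$ for $t<\zeta$ and $b(t)=-\infty$ afterwards. Ruin corresponds to $\tau_b<\zeta$. On that event, $\sup_{t<\varrho}X_t$ and $X_\varrho$ are obtained by adding $\varsigma^2\tau_b/2$ to $S_{\tau_b-}$ and $S_{\tau_b}$. If $\delta:=S_{\tau_b}-S_{\tau_b-}>0$, the jump of $X$ at $\varrho$ is drawn as $\nu^{-1}(U\nu(\delta))$. If $\delta=0$, then $X$ creeps and $X_{\varrho-}=x$. ∎

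The corollary does not provide the ruin time $\varrho$.

### 3.2 Equations with a general non-local time derivative

Let $k$ be a convex, locally integrable kernel on $[0,\infty)$ with $k(0+)=\infty$ and $k(\infty)=0$. Then $k=M_0$ for a non-increasing Lévy density $\nu$. Let $A$ generate a Feller process $X^x$ that is independent of $S$. For $\phi$ in the domain of $A$, the problem
$$\frac{\partial}{\partial t}\int_0^tk(t-t')\big(u(t',x)-\phi(x)\big)dt'=Au(t,x),\qquad u(0,\cdot)=\phi,$$
is solved by $u(t,x)=\mathbb E\,\phi(X^x_{\tau_t})$, where $\tau_t$ is the passage time of $S$ over the level $t$ [5].

Suppose $X^x$ can be sampled at bounded expected cost. Theorem 2.1 then gives an unbiased estimator of $u(t,x)$ with root mean square error $\epsilon\|\phi\|_\infty$ at expected cost $O(\epsilon^{-2})$. The constant depends neither on the kernel nor on $t$. By the strong Markov property, the passage triplets at $n$ increasing levels can be sampled jointly at expected cost $O(n)$.

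## 4 Analyses of the algorithms

In this section $C$ denotes an absolute constant that may change from line to line.

**Lemma 4.1.** *Suppose a loop reaches its $k$-th round with probability at most $\rho^{k-1}$, where $\rho<1$. Suppose that, given the past, the cost of each round has second moment at most $A^2$. Then the total cost has $L^2$ norm at most $A/(1-\sqrt\rho)$.*

*Proof.* The cost incurred in round $k$ has $L^2$ norm at most $A\rho^{(k-1)/2}$. Apply Minkowski's inequality. ∎

### 4.1 A universal envelope

Fix a regular frame and $t>0$. Write $f=f_t$, and let $W$ have density $f$ and characteristic function $\hat f$. In this subsection and the next we measure lengths in units of $s_t$. Thus $y:=y_\eta$ and $v:=v_\eta$ satisfy $y^2+tv=1$. With $\operatorname{sinc}u:=\sin(u)/u$,
$$\hat f(\xi)=e^{t\Psi(\xi)}\prod_{i=1}^8\operatorname{sinc}(\xi\ell_i/2),\qquad \Psi(\xi):=\int_0^y(e^{i\xi x}-1-i\xi x)\nu_\eta(x)dx.\tag{4.1}$$

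**Lemma 4.2.** *With $B:=\sqrt{32}$, we have $|\hat f(\xi)|\le\min\{1,(B/|\xi|)^8\}$ and $f(x)\le8e^{-|x|/2}\le g(x)$.*

*Proof.* We have $1-\operatorname{sinc}u\ge\min\{u^2,1\}/7$, and $y_\gamma\le y$ for $\gamma\ge\eta$. Therefore
$$-t\operatorname{Re}\Psi(\xi)=t\int_\eta^\infty\big(1-\operatorname{sinc}(\xi y_\gamma)\big)d\gamma\ \ge\ \frac37\,tv\min\{\xi^2,y^{-2}\}.$$
The product in (4.1) has modulus at most $\min\{1,(2/(|\xi|y))^8\}$.

If $y^2\ge1/2$, this product is at most $8^4/\xi^8$. Otherwise $tv\ge1/2$, and we use
$$\sup_{z>0}z^8e^{-3z^2/14}=\Big(\frac{56}{3e}\Big)^4\le8^4.$$
For $|\xi|\le1/y$, this gives $|\hat f(\xi)|\le e^{-3\xi^2/14}\le8^4/\xi^8$. For $|\xi|>1/y$, it gives
$$|\hat f(\xi)|\le 2^8\xi^{-8}\,y^{-8}e^{-3/(14y^2)}\le 2^88^4\xi^{-8}=(B/\xi)^8.$$
This proves the first bound.

By Fourier inversion, $|f'|\le\pi^{-1}(B^2/2+B^2/6)<7$. Next, use $\sinh(u)/u\le e^{u^2/6}$ and $\ell_i\le2y$, together with $e^{\pm x}-1\mp x\le x^2$ on $[0,1]$. These give
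$$\mathbb Ee^{\pm W}\le\exp(4y^2/3+tv)\le4.$$
For $x\ge0$, the Lipschitz bound and Markov's inequality now yield
$$f(x)^2/14\le\mathbb P(W\ge x)\le4e^{-x}.$$
The same argument applies for $x\le0$, so $f(x)\le8e^{-|x|/2}$. Finally, $8(1+|x|)^2e^{-|x|/2}\le128e^{-3/2}<30$. ∎

### 4.2 Approximating the density: proof of Proposition 2.4

**Lemma 4.3.** *For each $j\ge4$ there is a function $f^{(j)}$ with $\sup|f-f^{(j)}|\le\varepsilon_j$ that can be evaluated at any point in at most $Cj2^{10j/7}$ operations.*

*Proof.* Put $n:=2^j$ and $\Omega:=\lceil n^{3/7}\rceil$, so that $\Omega\le n/4$.

We first approximate $\Psi$. Let $x_k:=y(k/n)^3$ for $0\le k\le n$. On $(x_k,x_{k+1}]$, replace $e^{i\xi x}-1-i\xi x$ by its Taylor polynomial of degree two at $x_k$, and call the resulting integral $\Psi_n(\xi)$. Since $\nu_\eta=\nu-h_\eta$ on $(0,y)$, it is computed from $M_0,M_1,M_2$ in $Cn$ operations. On the first interval the polynomial is $-\xi^2x^2/2$, so only $M_2$ is needed there.

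For $k\ge1$ we have $x_{k+1}-x_k\le7yk^2/n^3$. Hence $(x-x_k)^3\le343\,yx^2/n^3$ on $(x_k,x_{k+1}]$, and this also holds for $k=0$. The third derivative of the integrand has modulus $|\xi|^3$, so
$$t|\Psi(\xi)-\Psi_n(\xi)|\le\frac{343}6\,|\xi|^3n^{-3}\,y\,tv\le58|\xi|^3n^{-3}.$$
For $|\xi|\le\Omega$ the right side is below $1$. Let $\hat f_n$ be (4.1) with $\Psi_n$ in place of $\Psi$. For such $\xi$,
$$|\hat f_n(\xi)-\hat f(\xi)|\le116\,|\xi|^3n^{-3}|\hat f(\xi)|\le116\,n^{-3}\min\{B^3,B^8|\xi|^{-5}\},\tag{4.2}$$
and $\hat f_n(0)=\hat f(0)$.

Now put $P:=4\pi j$ and $\xi_k:=k/(2j)$. Define
$$f^{(j)}(x):=\frac1P\operatorname{Re}\sum_{|\xi_k|\le\Omega}\hat f_n(\xi_k)e^{-i\xi_kx}\quad\text{for }|x|\le P/2,$$
and $f^{(j)}(x):=0$ otherwise. Its evaluation costs at most $Cj\Omega n$ operations.

For $|x|>P/2$, the error is at most $8e^{-\pi j}\le8n^{-3}$. For $|x|\le P/2$, we use the Poisson summation formula
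$$\sum_{l\in\mathbb Z}f(x+lP)=\frac1P\sum_{k\in\mathbb Z}\hat f(\xi_k)e^{-i\xi_kx}.$$
There are three errors, which we bound by Lemma 4.2 and (4.2), comparing monotone sums with integrals.

- The terms $l\ne0$ contribute at most $16e^{-P/4}/(1-e^{-P/2})\le17n^{-3}$.
- The frequencies above $\Omega$ contribute at most $B^8\Omega^{-7}/(7\pi)\le47700\,n^{-3}$.
- Replacing $\hat f$ by $\hat f_n$ contributes at most $(116/\pi)(5B^4/4)n^{-3}\le47300\,n^{-3}$.

The total is below $10^5n^{-3}=\varepsilon_j$. ∎

*Proof of Proposition 2.4.* By Lemmas 4.2 and 4.3, Coin-Alg returns $1\{V<f(x)\}$ whenever $V\ne f(x)$. Since $\theta\ge g(x)\ge f(x)$, this has the stated law.

Stage $j+1$ is reached only if $V\le8e^{-|x|/2}$ and $|V-f(x)|\le2\varepsilon_j$. The probability of this is at most
$$\frac{(1+|x|)^2}{30}\min\{4\varepsilon_j,\,8e^{-|x|/2}\}\le Cj^22^{-3j}.$$
Here we used the first term of the minimum for $|x|\le10j$ and the second otherwise. By Minkowski's inequality, the $L^2$ norm of the cost is at most
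$$C+C\sum_{j\ge4} j^2\,2^{10j/7-3j/2},$$
which is finite because $10/7<3/2$.

Line 2 of Inc-Alg is rejection sampling from $f_t$ with acceptance probability $1/60$. It is correct by (2.1) and (2.2), and its cost is bounded by Lemma 4.1. ∎

### 4.3 Passage across a randomly shifted barrier

**Lemma 4.4.** *Fix a regular frame and put $Y_t:=D+S_t^\eta$. Let $\beta:[T,100T]\to[-\infty,\infty)$ be deterministic, non-increasing and right-continuous, with $\beta(100T)=-\infty$. Let $\beta(T-)\ge\beta(T)$ be a real number. Define*
$$\tau:=\inf\{t\ge T:Y_t\ge\beta(t)\},\qquad t(z):=\inf\{t\ge T:\beta(t)\le z\}.$$
*Then, for every Borel $G\ge0$ and with $q_t(-\infty):=0$,*
$$\begin{aligned}\mathbb E\big[G(\tau,Y_{\tau-},Y_\tau);\,Y_T<\beta(T-)\big]
={}&\int_T^{100T}\!\!dt\int_0^\infty\!\!\nu_\eta(\delta)d\delta\int_0^\delta\! dw\;q_t(\beta(t)-w)\,G\big(t,\beta(t)-w,\beta(t)-w+\delta\big)\\
&+\int_{-\infty}^{\beta(T-)}q_{t(z)}(z)\,G(t(z),z,z)\,dz .\end{aligned}\tag{4.3}$$

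*Proof.* Let $Z$ be a non-decreasing right-continuous function on $[T,100T]$ that ends at $+\infty$, with a finite initial value $Z_{T-}\le Z_T$. Let $Z^c$ be its continuous part and put $\tau(l):=\inf\{t\ge T:Z_t\ge l\}$. For Borel $H\ge0$, the Stieltjes change of variables reads
$$\int_{Z_{T-}}^\infty H(\tau(l),l)\,dl=\int H(t,Z_t)\,dZ^c_t+\sum_{t\ge T}\int_{Z_{t-}}^{Z_t}H(t,l)\,dl,\tag{4.4}$$
where times with $Z_{t-}=\infty$ are omitted.

Take $Z_t:=S_t^\eta-\beta(t)$, and let $p_D$ be the continuous density of $D$. Then $\tau=\tau(-D)$, and $D$ is independent of $Z$. The left side of (4.3) is therefore the expectation of (4.4) with
$$H(t,l):=p_D(-l)\,G(t,\,S^\eta_{t-}-l,\,S^\eta_t-l).$$
Almost surely, $S^\eta$ does not jump at $T$ or at any discontinuity of $\beta$. Also $dZ^c=-d\beta^c$, because $S^\eta$ is a pure-jump process. We split (4.4) accordingly, and use $\mathbb E\,p_D(z-S^\eta_t)=q_t(z)$.

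At a jump of $S^\eta$ of size $\delta$, substitute $l=Z_{t-}+w$. That jump contributes
$$\int_0^\delta p_D\big(\beta(t)-w-S^\eta_{t-}\big)\,G\big(t,\beta(t)-w,\beta(t)-w+\delta\big)\,dw.$$
By the compensation formula [1, Ch. O.5], the sum of these contributions has expectation equal to the first term of (4.3).

In the remaining terms, substitute $z=S^\eta_t-l$. By Fubini's theorem, their expectation is
$$\int q_t(\beta(t))\,G(t,\beta(t),\beta(t))\,(-d\beta^c(t))+\sum_{t\ge T}\int_{\beta(t)}^{\beta(t-)}q_t(z)\,G(t,z,z)\,dz.$$
By (4.4) applied to $-\beta$, this is the second term of (4.3). ∎

### 4.4 Proof of Proposition 2.3

If $r=0$, line 1 of Step-Alg generates a Poisson number of points of mean one, and $\sigma=\tau_b$. From now on assume $r>0$.

**Size of the small jumps.** Since $\min\{1,Uz\}\ge U\min\{1,z\}$,
$$\frac1{30T}=Q(r)\ge\frac12\int_0^\infty\min\{1,y_\gamma/r\}\,d\gamma.$$
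Restrict the integral first to $(0,1/T)$ and then to $(1/T,\infty)$. This gives, in turn,
$$y_*\le r/15,\qquad Tm_*\le r/30.\tag{4.5}$$

**Probability of finishing.** We have $\sigma\le\tau_c\le\tau_b$ because $c\le b$. Markov's inequality for $e^{-S_t/r}$ and the bound $1-e^{-z}\ge(1-e^{-1})\min\{1,z\}$ give
$$\mathbb P(S_t\le r)\le\exp\big(1-(1-e^{-1})\,t\,Q(r)\big).\tag{4.6}$$
The events $\{E>T\}$, $\{S_T^*<r\}$ and $\{S_{100T-}-S_T>r\}$ are independent. By (4.5) and (4.6), their intersection has probability at least
$$e^{-1}\cdot\frac{29}{30}\cdot(1-e^{-1.08})>\frac15.$$
On this intersection, $S$ stays below $r$ before $T$ and exceeds $r\ge b(T)$ before $100T$. Hence $\tau_b\in[T,100T)$ and $\sigma=\tau_c=\tau_b$.

**Decomposition of the law.** Let $\mu$ be the law of $(\sigma,S_{\sigma-},S_\sigma)$. In the following events, "the frame" is the $(1/T,T)$-frame of the underlying Poisson process. Up to a null set, they partition the probability space:
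$$\begin{aligned}A_1&:=\{E<T,\ \tau_c\ge E\}\cup\{E>T,\ \tau_c\ge T,\ \text{the frame is degenerate}\},\\
A_2&:=\{\tau_c<\min\{E,T\}\},\\
A'&:=\{E>T,\ \tau_c\ge T,\ \text{the frame is regular}\}.\end{aligned}$$
Let $\mu_1,\mu_2,\mu'$ be the corresponding parts of $\mu$. We identify the sub-probability law of the output of each trial.

**Trial 1.** We have $S=S^*$ before $E$, and $E$ is independent of $S^*$. By (2.1), the law of $S^*_t$ has no atom at $r$. On $\{E<T\}$, the event $\{\tau_c\ge E\}$ is thus a.s. $\{S_E^*<r\}$. The rank of the point at time $E$ is uniform on $(0,1/T)$.

On $\{E>T\}$ with a degenerate frame, $S_t=a+N_t$ for $t\in[T,100T]$, and $\tau_c\ge T$ means $a<r$. Trial 1 therefore simulates $A_1$ directly, and its output law is $\mu_1$.

**Trial 2.** If $m_*=0$, then $\mu_2=0$ and the trial fails. Otherwise $S^*$ a.s. passes the level $r$ by a jump from strictly below to strictly above. For infinite activity this is [1, Ch. III, Prop. 2 and Thm 4]. For finite activity it holds because the jumps have a density.

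The position before that jump exceeds $r-y_*$. By (2.1) and (4.5), a degenerate $(1/T,t)$-frame gives $S_t^*\le8y_*<r-y_*$. So on $(r-y_*,r)$, the law of $S^*_t$ has the density
$$p_t(u):=\mathbb E\big[q_t(u-a);\ \text{the }(1/T,t)\text{-frame is regular}\big].$$
By the compensation formula, $\mu_2$ is the image under $(t,\delta,w)\mapsto(t,r-w,r-w+\delta)$ of
$$e^{-t/T}\,p_t(r-w)\,\nu_*(\delta)\,1\{0<t<T,\ 0<w<\delta\}\,dt\,d\delta\,dw.$$

Trial 2 proposes $(t,\delta,w)$ with density $\nu_*(\delta)/(Tm_*)$ on this set. Averaged over the frame, it accepts with probability $e^{-t/T}Tm_*\,p_t(r-w)$. Its output law is therefore $\mu_2$, provided the call to Coin-Alg is admissible.

To check this, note that (2.1) and (4.5) give
$$d:=r-w-a-tm_\eta\ge r-9y_*-Tm_*\ge11r/30.$$
Hence
$$g(d/s_t)=\frac{30s_t^2}{(s_t+d)^2}\le\frac{30s_t}{4d}\le\frac{30s_t}r\le\frac{e^{t/T}s_t}{Tm_*}.$$

**Trials 3 and 4.** The event $\{E>T\}$ has probability $1/e$ and is independent of the frame, $D$, $S^\eta$ and $N$. On this event,
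$$S_t=a+N_t+Y_t,\qquad t\in[T,100T].$$
Condition on a regular frame and on $N$, and put $\beta(T-):=r-a$. Then $\tau_c\ge T$ is a.s. equivalent to $Y_T<\beta(T-)$. In that case $\sigma$ is the time $\tau$ of Lemma 4.4.

Thus $\mu'=\mu_3+\mu_4$, where $\mu_3$ and $\mu_4$ come from the two terms of (4.3). Each is obtained by adding $(0,\,a+N_{t-},\,a+N_t)$ to the triplet, averaging over regular frames and $N$, and multiplying by $1/e$.

We first check that the calls to Coin-Alg are admissible. By the definition of $t_0$ and the monotonicity of $\beta$,
$$\beta(t)\ge mt_0\ \text{ for }T\le t<t_0,\qquad\beta(t)\le mt_0\ \text{ for }t\ge t_0.$$
It follows that $|\beta(t)-mt|\ge m|t-t_0|$. It also follows that $t(z)\le t_0$ when $z\ge mt_0$, and $t(z)\ge t_0$ when $z<mt_0$. Hence $|z-mt(z)|\ge|z-mt_0|$.

In Trial 3 we have $w\le y_\eta$, so in both trials $|z-mt|\ge s|x|-y_\eta$. Moreover, $y_\eta\le s_t\le s\le10s_t$ for $t\in[T,100T]$. The point $x':=(z-mt)/s_t$ therefore satisfies $|x'|\ge|x|-1$, and
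$$g(x')\le4g(x)\le40g(x)s_t/s.$$

So the calls are admissible, and by (2.2) the coin succeeds with probability $s\,q_t(z)/(40g(x))$. Trial 3 proposes $(t,\delta,w)$ with density $g(x)\nu_\eta(\delta)/(60s)$ on $\{0<w<\delta\}$. Trial 4 proposes $z$ with density $g(x)/(60s)$. Multiplying by the success probability gives the two integrands of (4.3), divided by $2400$. The output laws of Trials 3 and 4 are thus $(e/2400)\mu_3$ and $(e/2400)\mu_4$.

**Conclusion.** With the weights in line 2 of Step-Alg, one round has output law
$$\frac{\mu_1+\mu_2+\mu_3+\mu_4}{2+4800/e}=\frac{\mu}{2+4800/e}.$$
The first output therefore has law $\mu$, and the number of rounds is geometric with mean below $1768$.

A round makes at most one direct call to Inc-Alg or Coin-Alg, and it may generate $N$. Given the frame, the number $K$ of points of $N$ is Poisson with mean $99T\eta$. Since $T\eta-1$ has the gamma law with shape $8$ and rate $1$, we get $\mathbb E[K^2]\le C$.

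The points of $N$ are generated in time order. Each passage time of $\beta$, or of $a+N$, is found by applying (E3) on the $K+1$ intervals between them. The remaining work is at most $C(1+K)$. Proposition 2.4 and Lemma 4.1 complete the proof. ∎

### 4.5 Proofs of Theorem 2.1 and Corollary 2.2

*Proof of Theorem 2.1.* The time $\sigma$ is a stopping time for the filtration of the Poisson process. By right-continuity, $\sigma=\tau_b$ if and only if $S_\sigma\ge b(\sigma)$. Otherwise $b(\sigma+\cdot)-S_\sigma$ is again a barrier, and $S_{\sigma+\cdot}-S_\sigma$ is an independent copy of $S$. Access to the shifted barrier costs a bounded number of operations (E1) and (E3).

By Proposition 2.3 and induction, UFP-Alg reproduces the law of $S$ at successive stopping times and stops exactly at $\tau_b$. Given the past, each step is the last with probability at least $1/5$ and has universally bounded cost. Lemma 4.1 gives $\mathbb E[\mathcal T^2]\le C$. ∎

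*Proof of Corollary 2.2.* Subtract the drift from the barrier. Draw the next jump time $E'$ of the compound Poisson part, and run UFP-Alg with the barrier set to $-\infty$ from $E'$ on. If it stops before $E'$, the passage has been found. Otherwise add a jump with law $\Pi'/\lambda'$ at $E'$, and stop if the barrier has been reached. If it has not, shift the barrier and repeat.

The number of calls is at most one plus the number of compound Poisson jumps in $(0,\tau_b]$. By optional stopping, its mean is at most $1+\lambda'\mathbb E[\tau_b]$. Given the past, each call has expected cost at most $C$. ∎

### 4.6 Proofs of Propositions 2.5 and 2.6

*Proof of Proposition 2.5.* Choose positive numbers $x_1,d_1,\dots,x_n,d_n$, linearly independent over $\mathbb Q$, such that the intervals $[x_i,x_i+3d_i]$ lie in the interiors of disjoint compact intervals $I_i\subset(0,\infty)$. Let $\pi_i^0$ give masses $\frac14,\frac34$ to $x_i,\,x_i+2d_i$. Let $\pi_i^1$ give masses $\frac34,\frac14$ to $x_i+d_i,\,x_i+3d_i$. These two laws have the same mean and variance.

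For $\omega\in\{0,1\}^n$ and a smooth probability density $k_\epsilon$ supported in $(0,\epsilon)$, put
$$\nu^\omega(x):=\epsilon x^{-3/2}+\sum_{i=1}^n(k_\epsilon*\pi_i^{\omega_i})(x).$$
As $\epsilon\to0$, the law of $S_1$ converges weakly to the compound Poisson law with Lévy measure $\sum_i\pi_i^{\omega_i}$.

A sample from this limit has a unique representation $\sum_i(K_ix_i+L_id_i)$ with integer coefficients. The event $\{K_i=1,\ L_i\text{ even}\}$ has probability $1/e$ if $\omega_i=0$, and probability $0$ if $\omega_i=1$. Total variation distance is lower semicontinuous under weak convergence. So, for small $\epsilon$, changing any one coordinate of any $\omega$ moves the law of $S_1$ by at least $1/3$ in total variation.

For small $\epsilon$, changing $\omega_i$ leaves $\nu,M_0,M_1,M_2$ unchanged outside $I_i$. A local operation whose point lies outside $I_i$ therefore gives the same answer for both densities. Run the algorithm on both with the same random numbers. The outputs agree unless some operation returns a point of $I_i$, so this must happen with probability at least $1/3$. Summing over the disjoint intervals $I_i$ proves the claim. ∎

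*Proof of Proposition 2.6.* Fix $r$ and write $Q=Q(r)$. Let $L\sim\mathrm U(0,r)$ and an exponential time $\zeta$ of rate $Q$ be independent of each other and of $S$. Put $\sigma:=\min\{\zeta,\tau_L\}\le\tau_r$.

The process passes any fixed level by a jump from strictly below to strictly above [1, Ch. III]. By the compensation formula, $(\sigma,\,S_{\sigma-},\,S_\sigma-S_{\sigma-})$ has law
$$e^{-Qt}dt\ \mathbb P(S_t\in du)\Big[Q\,(1-u/r)^+\,\mathbf 1_{0}(d\delta)+\frac{\min\{\delta,(r-u)^+\}}{r}\,\Pi(d\delta)\Big],$$
where $\mathbf 1_0$ is the unit mass at zero. One pass through lines 2–4 performs an update with exactly half of this law. By the strong Markov property, the updates follow $S$ along stopping times bounded by $\tau_b$. Each update needs two increments on average.

If $L>r/2$ and $S_\zeta>r$, then $S_\sigma>r/2$. The bound (4.6) holds for any subordinator, so this event has probability at least
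$$\tfrac12\,e^{-3}\big(1-e^{1-3(1-1/e)}\big)>1/70.$$
Hence, given that $r$ enters the range $(2^{-k-1}b,\,2^{-k}b]$, at most $70$ updates start there on average.

That range can be entered only if $b-S_{\tau_b-}\le2^{-k}b$. Since $S_{\tau_b-}<b$ a.s., the algorithm stops a.s. Summing over $k\ge0$ gives the stated bound. ∎
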